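\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\title{A PTAS for Scheduling Weighted Bernoulli Jobs\\ on a Fixed Number of Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study how to schedule jobs with random processing times on $m$ identical machines so as to minimize the expected total weighted completion time. Each job is Bernoulli: it takes either no time or a known positive time. The benchmark is the best adaptive policy. For unit weights a quasi-polynomial time approximation scheme is known, but the best guarantee in polynomial time is a factor of $m$, which is $2$ already on two machines. We give a polynomial time approximation scheme (PTAS) for every fixed $m$, with arbitrary sizes, probabilities and weights. As a warm-up, we show that a greedy rule matches the best schedule in hindsight, up to an error governed by the same outcome with one job removed. We then use dynamic programming on the likely outcomes of each time scale and the greedy rule on the rare ones.

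\section{Introduction}

Minimizing the total weighted completion time on identical machines is a basic scheduling problem, and its deterministic version is well understood. Smith's rule solves it on one machine \cite{Smith}, and there are approximation schemes for a fixed \cite{Sahni} and for an arbitrary \cite{SW} number of machines. In the stochastic version we know only the distributions of the processing times. A solution is then a \emph{policy}, which chooses the next job based on what it has seen so far. The classical guarantees against the best policy \cite{MSU,JS} deteriorate as the variance grows.

Bernoulli jobs have become the test case for high variance \cite{EFMM,GMZ,AHSU,Hwang}. Job $j$ takes time $p_j$ with probability $q_j$ and time $0$ otherwise, so every start risks blocking a machine. For unit weights, Antoniadis, Hoeksma, Schewior and Uetz \cite{AHSU} gave a PTAS when the number of distinct sizes $p_j$ is constant. For arbitrary sizes, Hwang \cite{Hwang} recently gave a quasi-polynomial time approximation scheme, and a polynomial-time rule with ratio $\min\{m,1+\sum_jq_j\}$. This leaves open whether a PTAS exists for arbitrary sizes, even with two machines and unit weights.

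We answer this question for every fixed number of machines. Our scheme also allows weights, for which, to our knowledge, no approximation scheme was known even in quasi-polynomial time.

\subsection{Our Contribution \& Techniques}

Call a job \emph{long} if its processing time is positive. The start time of a job is independent of its own outcome. We may therefore charge waiting costs to long jobs only, provided that job $j$ pays $w_j/q_j$ per unit of time instead of its weight $w_j$. We call this rate its \emph{stake}. Each outcome becomes a deterministic instance, and the optimum of that instance is a lower bound in hindsight.

\smallskip\noindent\textbf{First result: a greedy rule for rare events.}
We analyze the weighted form of Hwang's greedy rule \cite{Hwang} outcome by outcome.

\begin{theorem}[Greedy rule, informal]
On every outcome, the cost of the greedy rule exceeds the hindsight optimum by at most $8m$ times the hindsight optimum without the long job of highest stake.
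\end{theorem}

If that job was unlikely to be long, then the outcome without it is much more probable. The error is thus small in expectation, even when rare events carry most of the cost.

\smallskip\noindent\textbf{Second result: PTAS.}
A natural plan is to cut the instance into time scales and solve each by dynamic programming. The obstacle is that many jobs of huge size and tiny probability must be tried long before their own scale. The event that they block all machines is rare, yet such events can account for the entire cost, spread over many scales.

We assign the jobs to \emph{stages}, so that the jobs tried ahead of their scale have small total probability at all times. We solve a stage by dynamic programming, up to an additive error. If a job tried ahead of its scale is long, the greedy rule takes over. It handles all stages that this job can affect, and then hands control back. A scaling inequality, which needs $m\ge2$, shows that such a job interacts only weakly with much smaller jobs.

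\begin{theorem}[PTAS, informal]
For every fixed $m$ and $\eps>0$, we can compute in polynomial time a policy whose expected total weighted completion time is at most $1+\eps$ times that of the best adaptive policy.
\end{theorem}

The policy uses private coins, and the exponent of the running time grows very quickly with $m$ and $1/\eps$. We do not resolve the case where $m$ is part of the input.

\subsection{Related Work}

\noindent\textbf{General distributions.}
On one machine it is optimal to sort by weight over expected processing time \cite{Roth}. On parallel machines, the known guarantees for this rule grow with the squared coefficient of variation \cite{MSU,JS,ASV}. For unit weights, Im, Moseley and Pruhs \cite{IMP} obtained the ratio $O(\log^2n+m\log n)$ for $n$ jobs. Computing the optimal cost is \#P-hard \cite{MPUZ}, also for Bernoulli jobs on two machines \cite{Hwang}.

\smallskip\noindent\textbf{Bernoulli jobs.}
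Eberle et al.\ \cite{EFMM} showed that index policies can be far from optimal, and Gupta, Moseley and Zhou \cite{GMZ} gave an $\tilde O(\sqrt m)$-approximation for unit weights. The schemes of \cite{AHSU,Hwang} rely on an exchange argument from \cite{GMZ}, which orders unit-weight jobs of equal size by probability. Claim~\ref{cl:order} is an approximate substitute that allows weights. The greedy rule of Section~\ref{sec:greedy} and the bound (G1) on its start times are due to Hwang \cite{Hwang}. The comparison with the hindsight optimum is new.

\smallskip\noindent\textbf{Approximation schemes for adaptive policies.}
Replacing tiny sizes by a single size with the same mean follows Bhalgat, Goel and Khanna \cite{BGK} and Li and Yuan \cite{LY}. Like D\"utting et al.\ \cite{DGRTT}, our dynamic program sets aside a bounded number of high-probability items, measures the others by $-\ln(1-q)$, and stores a count for each of a few groups. Separating scales is familiar from the deterministic problem \cite{SW}.

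\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model and the lower bounds. Section~\ref{sec:greedy} analyzes the greedy rule, and Section~\ref{sec:ptas} gives the PTAS. Appendices~\ref{app:prelim} and~\ref{app:ptas} contain the proofs deferred from Sections~\ref{sec:prelim} and~\ref{sec:ptas}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ jobs and $m$ machines. Job $j$ has a weight $w_j>0$, a size $p_j>0$ and a probability $q_j\in(0,1]$, all rational. Independently of the other jobs, it is \emph{long} with probability $q_j$, and then takes time $p_j$. Otherwise it takes time $0$. The outcome is revealed when the job starts. We write $J$ for the set of long jobs and $w(X)$ for the weight of a set $X$. Since the case $m=1$ is solved \cite{Roth}, we assume $m\ge2$. The symbol $C_m$ stands for constants that depend only on $m$.

A policy starts the jobs one after another, at non-decreasing times $S_j$, each on a free machine and without preemption. Each decision may use private coins and the outcomes of all jobs started before, including those started earlier at the same instant. Its cost, the expected total weighted completion time, is
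\[
P+\E\sum_jw_jS_j,\qquad\text{where } P=\sum_jw_jq_jp_j .
\]
A \emph{list policy} chooses only the next job, and starts it as soon as a machine is free.

\begin{fact}\label{fact:list}
If the jobs of a feasible schedule are list scheduled in the order of their starts, with the same or smaller processing times, then no job starts later.
\end{fact}

Indeed, by induction the earlier jobs finish no later, so fewer than $m$ of them are running at the old start time of the next job. In particular, an optimal policy exists among the finitely many deterministic list policies. We fix one, with start times $S^*_j$ and cost $\opt$.

\subsection{From policies to deterministic schedules}

The \emph{stake} of job $j$ is $\om_j=w_j/q_j$. We number the jobs so that $\om_1\ge\dots\ge\om_n$, and say that $i$ \emph{precedes} $j$ if $i<j$. If a random variable $X$ is independent of the outcome of $j$, then
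\begin{equation}\label{eq:stake}
\E[w_jX]=\E\big[\one[j\in J]\,\om_jX\big].
\end{equation}
This applies to everything that is determined before $j$ starts, and in particular to $S_j$.

For a set $Y$ of jobs, let $H(Y)$ be the minimum of $\sum_{j\in Y}\om_jS_j$ over all schedules of $Y$ on $m$ machines with deterministic processing times $p_j$. By \eqref{eq:stake},
\begin{equation}\label{eq:hind}
\E\,H(J)\le\E\sum_{j\in J}\om_jS^*_j=\opt-P .
\end{equation}
Let $c_{ij}=\min\{\om_ip_j,\om_jp_i\}$. Every schedule costs at least the sum of $c_{ij}$ over the pairs that share a machine. Relative to a set $Y$, we use two further pieces of notation:
\begin{itemize}
\item $i_1(T)<i_2(T)<\cdots$ are the jobs of $Y$ of size greater than $T$;
\item $T_r(j)$ is the $r$-th largest size among the jobs of $Y$ that precede $j$, or $0$ if there are fewer than $r$ of them.
\end{itemize}
Part (a) of the next lemma is the bound of Eastman, Even and Isaacs \cite{EEI}.

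\begin{lemma}\label{lem:basic}
For every set $Y$ the following hold.
\begin{enumerate}
\item[(a)] $2\sum_{i<j\in Y}c_{ij}\le2mH(Y)+(m-1)\sum_{j\in Y}\om_jp_j$.
\item[(b)] In every schedule, the jobs that start after time $T$ have total stake at least $\sum_{s>m}\om_{i_s(T)}$. Hence $\sum_{j\in Y}\om_j\min\{p_j,T_m(j)\}=\int_0^\infty\sum_{s>m}\om_{i_s(T)}\,dT\le H(Y)$.
\end{enumerate}
\end{lemma}

\subsection{Structural lemmas}

At scale $T>0$, the \emph{load} and the \emph{price} of job $j$ are
\[
l_j(T)=q_j\min\{1,p_j/T\},\qquad \rho_j(T)=w_j/l_j(T)=\om_j\max\{1,T/p_j\}.
\]
For $\lambda>0$ define
\[
\ell(\lambda,T)=\sum_{j:\,\rho_j(T)\ge\lambda}l_j(T),\qquad
\mu(\lambda,T)=\sum_{j:\,\om_j\ge\lambda,\ p_j>T}q_j\ \le\ \ell(\lambda,T).
\]
Let $F(x)=x\min\{1,x\}^m$ and $\Psi=\int_0^\infty\!\int_0^\infty F(\ell(\lambda,T))\,d\lambda\,dT$. We will charge most of our errors to $\Psi$.

\begin{lemma}\label{lem:psi}
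$\Psi\le C_m\opt$.
\end{lemma}

Throughout the paper, $\delta\le1/2$ is the reciprocal of an integer, and
\[
L=\delta^{-(m+1)},\qquad\eta=\delta^6,\qquad\Gamma(x)=\min\{\eta,x\}\min\{1,x\}^{m-1}.
\]
The next lemma bounds the cost that jobs incur behind $m$ much larger jobs, one of which was unlikely to be long.

\begin{lemma}\label{lem:decay}
$\displaystyle\int_0^\infty\sum_{j:\,p_j\le T/L}w_j\,\Gamma\big(\mu(\rho_j(T),T)\big)\,dT\le2\delta\Psi$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{app:prelim}.

\section{Warm-up: A Greedy Rule}\label{sec:greedy}

The greedy rule is a list policy. It maintains at most $m-1$ long jobs, called \emph{anchors}. Let $\theta$ be the smallest size of an anchor if there are $m-1$ anchors, and $0$ otherwise. The rule starts a waiting job $a$ that minimizes $d_a/\om_a$, where $d_a=\min\{p_a,\theta\}$, and breaks ties by smallest index. If $a$ is long and $p_a>\theta$, then $a$ becomes an anchor. If this makes $m$ anchors, one of smallest size is dropped. Note that $\theta$ never decreases. From now on $d_a$ denotes the value at the start of $a$.

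\begin{itemize}
\item[(G1)] A job starts no later than the sum of $d_a$ over the long jobs $a$ started before it. Indeed, this sum is the total size of the started long jobs that are not anchors, and some machine holds no anchor.
\item[(G2)] If $a$ starts while $b$ waits, then $\om_bd_a\le\om_a\min\{p_b,\theta\}$.
\item[(G3)] A job $a$ that becomes an anchor precedes all waiting jobs. Indeed $d_a=\theta$, so a waiting job $b<a$ would have been preferred.
\end{itemize}

For a set $Y$ and $r\ge1$ define
\[
\Phi_r(Y)=\sum_{i<j\in Y}\min\{c_{ij},\ \om_jT_r(i)\}.
\]
Suppose that $a$ and $b$ are long and $a$ starts first, and write $\{a,b\}=\{i,j\}$ with $i<j$. By (G3), all anchors at the start of $a$ precede $i$, so $\theta\le T_{m-1}(i)$ relative to $J$. By (G2),
\begin{equation}\label{eq:pair}
\om_bd_a\le\min\{c_{ij},\ \om_jT_{m-1}(i)\}.
\end{equation}
With (G1), this gives $\sum_{j\in J}\om_jS_j\le\Phi_{m-1}(J)$.

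We split $\Phi_r$ into layers. Let $g_s(T)$ be the total stake of the jobs $j\in Y$ with $j>i_s(T)$ and $\om_jT<\om_{i_s(T)}p_j$. It is $0$ if $i_s(T)$ does not exist. The term of a pair $i<j$ in $\Phi_r$ equals $\om_j$ times the measure of the set of $T$ with $T<p_i$, $T<T_r(i)$ and $\om_jT<\om_ip_j$. The first two conditions say that $i=i_s(T)$ for some $s>r$. Therefore $\Phi_r=\sum_{s>r}\int_0^\infty g_s$, and
\begin{equation}\label{eq:layers}
\Phi_{m-1}(Y)=\varphi(Y)+\Phi_m(Y),\qquad\text{where }\varphi(Y)=\int_0^\infty g_m(T)\,dT .
\end{equation}

\begin{lemma}\label{lem:phi}
Let $Y\neq\emptyset$ and let $b^*$ be its job of smallest index. Then
\begin{enumerate}
\item[(a)] $\varphi(Y)\le H(Y)+\Phi_m(Y)$;
\item[(b)] $\Phi_{m-1}(Y)\le4m\,H(Y)$;
\item[(c)] $\Phi_m(Y)\le4m\,H(Y\setminus\{b^*\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an optimal schedule of $Y$. Let $h(T)$ be the sum of $\om_j$ over the pairs $i<j$ that share a machine and satisfy $T<p_i$ and $\om_jT<\om_ip_j$. Then $\int h\le H(Y)$. Fix $T$ such that $i_m(T)$ exists. Put $\om(T)=\om_{i_m(T)}$, and let $E(T)$ be the set of jobs counted in $g_m(T)$.

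If $i_1(T),\dots,i_m(T)$ use distinct machines, then each job of $E(T)$ shares a machine with one of them, and $h(T)\ge g_m(T)$. Otherwise two of them share a machine, and $h(T)\ge\om(T)$. Numbers $y_j\in[0,1]$ satisfy $\sum y_j\le1+\sum_{j<j'}y_jy_{j'}$. Taking $y_j=\om_j/\om(T)$, we get in both cases
\[
g_m(T)\le h(T)+\sum_{j<j'\in E(T)}\frac{\om_j\om_{j'}}{\om(T)} .
\]

Fix $j<j'$, and let $I$ be the integral of $\om_j\om_{j'}/\om(T)$ over the set $\mathcal T$ of all $T$ with $j,j'\in E(T)$. On $\mathcal T$ we have $T<T_m(j)$ and $\om(T)\ge\om_j$, so $I\le\om_{j'}T_m(j)$. On $\mathcal T$ we also have $\om(T)>Tr$, where $r=\max\{\om_j/p_j,\om_{j'}/p_{j'}\}$. Since $\om(T)$ is non-increasing, this gives $\om(T)\ge r\sup\mathcal T$ throughout $\mathcal T$. Hence $I\le\om_j\om_{j'}/r=c_{jj'}$. So $I$ is at most the term of $j,j'$ in $\Phi_m(Y)$.

(b) Let $p'_j=\min\{p_j,T_m(j)\}$. For $i<j$ we have $\om_j\le\om_i$ and $T_m(i)\le T_m(j)$, so the term of $i,j$ in $\Phi_m(Y)$ is at most $\min\{\om_ip'_j,\om_jp'_i\}$. Apply Lemma~\ref{lem:basic}(a) to the sizes $p'_j\le p_j$, and bound $\sum\om_jp'_j$ by Lemma~\ref{lem:basic}(b). This gives $\Phi_m(Y)\le\frac32mH(Y)$. By \eqref{eq:layers} and (a), $\Phi_{m-1}(Y)\le(1+3m)H(Y)$.

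(c) The terms of $\Phi_m(Y)$ with $i=b^*$ vanish. For any other $i$, the value $T_m(i)$ relative to $Y$ is at most $T_{m-1}(i)$ relative to $Y\setminus\{b^*\}$. Thus $\Phi_m(Y)\le\Phi_{m-1}(Y\setminus\{b^*\})$, and (b) applies.
\end{proof}

Combining \eqref{eq:layers} with parts (a) and (c) gives our first result.

\begin{theorem}
If $b^*$ is the long job of smallest index, then the greedy rule satisfies
\[
\sum_{j\in J}\om_jS_j\le H(J)+8m\,H(J\setminus\{b^*\}).
\]
\end{theorem}

\section{PTAS}\label{sec:ptas}

\begin{theorem}\label{thm:main}
For all fixed $m$ and $\eps>0$, there is an algorithm that computes, in time polynomial in the input length, a randomized policy of cost at most $(1+\eps)\opt$. Each decision of the policy takes polynomial time.
\end{theorem}

We define the stages, solve a single stage, and then describe and analyze the policy.

\subsection{Stages}

Let $K=\lceil L^2\eta^{-m}/\delta\rceil$ and let $W$ be the total weight. Draw a shift $\sigma$ uniformly from $\{0,\dots,K-1\}$ and put
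\[
t_k=\frac{\delta P}{L^2W}\,2^{\sigma+(k-1)K}\qquad(k\ge0).
\]
Let $A(t)=\{j:\ell(\rho_j(t),t)\le\eta\}$. This set consists of the jobs of highest price at scale $t$, and its total load is at most $\eta$. Put $U_0=\emptyset$ and $U_k=A(t_1)\cup\dots\cup A(t_k)$.

\emph{Stage} $k$ is the set $Q_k=U_{k+1}\setminus U_k$, and its \emph{horizon} is $h_k=t_{k+1}$. We write $k(j)$ for the stage of job $j$. A job of $Q_k$ is \emph{large} if its size exceeds $h_k$, and \emph{small} otherwise. Let $R_k$ be the set of large jobs of $Q_k$. Since $A(t)$ contains every job once $t\ge\sum_jq_jp_j/\eta$, only polynomially many stages are needed.

\begin{claim}\label{cl:stages}
For every $k$ the following hold.
\begin{enumerate}
\item[(a)] The jobs of $U_k$ of size greater than $t_k$ have total probability at most $\eta$, and each of them precedes every job outside $U_k$.
\item[(b)] $\sum_{j\in U_k}q_j\min\{p_j,t_k\}\le5\eta t_k$.
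\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $j$ be the last of these jobs, say $j\in A(t_r)$ with $r\le k$. Its price at scale $t_r$ is $\om_j$. Every $i\le j$ has price at least $\om_i\ge\om_j$, and so lies in $A(t_r)$. If $p_i>t_k$, its load at scale $t_r$ is $q_i$.

(b) The jobs of $A(t_r)$ of size at most $t_r$ contribute at most $\eta t_r$, which sums to at most $2\eta t_k$. For any other job $j\in U_k$, let $s\le k$ be largest with $p_j>t_s$. Then $j\in U_s$. By (a), the jobs with a given $s$ contribute at most $\eta t_{s+1}$ if $s<k$, and at most $\eta t_k$ if $s=k$.
\end{proof}

Next we collect the losses caused by the stage boundaries. Let $W^*(t)$ be the expected weight of the jobs with $S^*_j\ge t$, and put $\psi(t)=t\int_0^\infty F(\ell(\lambda,t))\,d\lambda$. Define
\[
D=\sum_jw_jt_{k(j)},\qquad
B=D+\sum_{k\ge1}\Big(\psi(t_k)+t_kW^*(t_k/2)+t_k\sum_{j:\,p_j>t_k}q_jw_j\Big).
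\]

\begin{lemma}\label{lem:boundary}
$\E_\sigma[B]\le C_m\,\delta\,\opt/L^2$.
\end{lemma}

\begin{proof}
Write $w_j=\int_0^{\rho_j(t)}l_j(t)\,d\lambda$. If a job outside $A(t)$ has price at least $\lambda$, then $\ell(\lambda,t)>\eta$. So the weight outside $A(t)$ is at most $\int_{\ell>\eta}\ell(\lambda,t)\,d\lambda\le\eta^{-m}\psi(t)/t$. Hence $D\le t_0W+\eta^{-m}\sum_{k\ge1}\psi(t_k)$, where $t_0W\le\delta P/L^2$.

Averaging over $\sigma$ turns a sum over the $t_k$ into $1/K$ times a sum over a sequence of values $t$ that double. For $T\in[t/2,t]$ we have $l_j(t)\le l_j(T)\le2l_j(t)$, and so $\ell(\lambda,t)\le\ell(\lambda/2,T)$. Therefore $\psi(t)\le4\int_{t/2}^t\int_0^\infty F(\ell(\lambda,T))\,d\lambda\,dT$, and $\sum_t\psi(t)\le4\Psi$. Geometric sums give $\sum_ttW^*(t/2)\le4\opt$ and $\sum_tt\sum_{p_j>t}q_jw_j\le2P$. Now use Lemma~\ref{lem:psi} and the choice of $K$.
\end{proof}

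From here until the proof of Theorem~\ref{thm:main}, the shift $\sigma$ is fixed.

\subsection{Solving a single stage}

\noindent\textbf{The stage game.}
Let $h=h_k$. A list policy schedules $Q_k$ alone, from time $0$, with the size of every large job replaced by $h$. This replacement does not affect any start before time $h$. A job $j$ that starts at time $t$ pays $w_jf(t)$, where
\[
f(t)=\min\big\{4h,\ \max\{t,\,7t-3h\}\big\}.
\]
The function $f$ is non-decreasing and $7$-Lipschitz. It satisfies $f(t)\ge t$ for $t\le h$, and $f(t)=4h$ for $t\ge h$. Also $f(t)\le\min\{t,h\}+3h\,\one[t\ge h/2]$. Let $v_k$ be the least expected total payment.

\begin{lemma}\label{lem:stage}
For fixed $m$ and $\delta$, we can compute in polynomial time a randomized list policy for the stage game that starts the large jobs in order of index and has expected payment
\[
\val_k\le\frac{v_k}{1-\eta}+t_k\,w(Q_k)+5h_k\sum_{j\in R_k}q_jw_j .
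\]
\end{lemma}

The proof is in Appendix~\ref{app:ptas}. We call this policy the \emph{stage policy}.

\subsection{The policy}

The policy works in \emph{segments}. A segment starts with all machines free and is \emph{opened} by the first unprocessed stage $k$. Let $h=h_k$, and measure time from the start of the segment.

\smallskip\noindent\textbf{Phase 1.}
Follow the stage policy on $Q_k$, and check two conditions before each start.
\begin{enumerate}
\item[(i)] If no job is left, or the next start would be at time $h$ or later, wait until time $2h$ and end the phase.
\item[(ii)] Otherwise, if $m-1$ large jobs have turned out long, end the phase at the time of the next start, without making that start.
\end{enumerate}
In both cases, at most $m-1$ large jobs have turned out long, and no small job is running when the phase ends. We call the small jobs of $Q_k$ that have not been started \emph{leftovers}.

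\smallskip\noindent\textbf{Phase 2.}
Run the greedy rule, with the long large jobs of Phase~1 as the initial anchors, and with two changes.
\begin{itemize}
\item A leftover $e$ always has $d_e=p_e$ and never becomes an anchor.
\item Only \emph{visible} jobs may be started. These are the jobs of stages $k,\dots,\kappa$, where $\kappa\ge k$ is the smallest index such that all long jobs seen so far in the segment have size at most $t_{\kappa+1}$.
\end{itemize}
The segment ends when all visible jobs are complete, and stage $\kappa+1$ opens the next one.

\smallskip
Whenever $\kappa$ grows, the long job responsible belongs to $U_{k'}$ and has size greater than $t_{k'}$ for every newly visible stage $k'$. It follows that
\begin{equation}\label{eq:opens}
\text{stage $k$ opens a segment}\iff\text{no long job of $U_k$ has size greater than $t_k$.}
\end{equation}

For a segment opened by $k$, let $Y$ be the set of its long jobs other than the small jobs of $Q_k$. If no job of $R_k$ is long, then $Y$ is empty. By Claim~\ref{cl:stages}(a), the jobs of $R_k$ precede all jobs of later stages. So if $Y\ne\emptyset$, its job $b^*$ of smallest index lies in $R_k$.

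\begin{claim}\label{cl:anchor}
Every anchor precedes all jobs of $Y$ that start after it.
\end{claim}

\begin{proof}
This holds for the initial anchors, because $R_k$ is started in order of index. Suppose that $a$ becomes an anchor in Phase~2, and let $\kappa$ have its value just before $a$ starts. As in (G3), $a$ precedes all visible waiting jobs other than leftovers. Let $u\in Y$ be invisible at that moment. Since $u$ becomes visible later, some job $g$ that is visible and waiting, possibly $a$ itself, has size greater than $t_{\kappa+1}$. This job is not a leftover. Claim~\ref{cl:stages}(a) gives $a\le g<u$.
\end{proof}

\subsection{Analysis}

We split the start time of each job $j$ as
\begin{equation}\label{eq:split}
S_j\le(\text{start of its segment})+o_j+\Delta_j .
\end{equation}
If $j$ starts in Phase~1, then $o_j$ is its start time within the segment and $\Delta_j=0$. Otherwise $o_j$ is the length of Phase~1, and $\Delta_j$ is the sum of $d_a$ over the long jobs $a$ started in Phase~2 before $j$. Only anchors are running when Phase~2 begins, so the argument for (G1) proves \eqref{eq:split}.

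\smallskip\noindent\textbf{Earlier stages.}
Let $V_k=\sum_{i\in J\cap U_k}\min\{p_i,t_k\}$. It is non-decreasing in $k$, and $\E V_k\le t_k$ by Claim~\ref{cl:stages}(b). Some long job is running at all times during a Phase~2. So by \eqref{eq:opens}, a segment opened by $k$ starts by time $\sum_{k'<k}2h_{k'}+V_k\le4t_k+V_k$. If the stage of $j$ does not open a segment, then $o_j\le2t_{k(j)}$. Thus the starts of the segments, together with the terms $o_j$ of such jobs, cost at most $7D$ in expectation.

\smallskip\noindent\textbf{Opening stages.}
For an opening stage $k$, let $z_k=\sum q_iq_jc_{ij}$, summed over the pairs of leftovers.

\begin{lemma}\label{lem:phase1}
Given that $k$ opens a segment, $\E\big[\sum_{j\in Q_k}w_jo_j+z_k\big]\le\val_k/(1-5\eta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:opens}, the conditioning does not affect the outcomes in $Q_k$. A job started in Phase~1 pays at least $w_jo_j$ in the stage game. Condition on Phase~1, and compare the other jobs with their payments had the stage policy continued. By Claim~\ref{cl:stages}(b), the leftovers have expected total size at most $5\eta h$.

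In case (i), each remaining job pays $4hw_j$, whereas $o_j=2h$ and $z_k$ is at most $5\eta h$ times the weight of the leftovers.

In case (ii), say at time $\tau<h$, only one machine is available until time $h$. Every remaining job has $o_j=\tau$ and pays at least $w_j\tau$. A leftover $j$ pays at least $w_j(\tau+\min\{x_j,3h\})$, where $x_j$ is the total size of the long leftovers that the stage policy starts before $j$. Let $x$ be the total size of all long leftovers. Summing over the long leftovers,
\[
\sum_j\om_j\min\{x_j,3h\}\ge\min\{1,3h/x\}\sum_j\om_jx_j\ge\sum_{i<j}c_{ij}\Big(1-\frac{x-p_i-p_j}{h}\Big).
\]
The last step uses $p_i+p_j\le2h$. By \eqref{eq:stake}, the left side has the same expectation as $\sum_jw_j\min\{x_j,3h\}$ over all leftovers. By independence, the right side has expectation at least $(1-5\eta)z_k$.
\end{proof}

\smallskip\noindent\textbf{Delays in Phase 2.}
The next two lemmas bound the terms $\Delta_j$.

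\begin{lemma}\label{lem:phase2}
$\displaystyle\E\sum_jw_j\Delta_j\le\E\sum_{\text{segments}}\big(z_k+\Phi_{m-1}(Y)\big)+(L+1)B+2\delta\Psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:stake}, the left side is the expected sum of $\om_bd_a$ over the pairs of long jobs such that $a$ starts before $b$ in the same Phase~2. There are five kinds of pairs.

\emph{Two leftovers.} They start in order of $p_j/\om_j$, so the pair costs $c_{ab}$. These pairs contribute $z_k$ in expectation.

\emph{Two jobs of $Y$, with $b$ visible when $a$ starts.} Here (G2) and Claim~\ref{cl:anchor} give \eqref{eq:pair} relative to $Y$. These pairs contribute at most $\Phi_{m-1}(Y)$.

\emph{Two jobs of $Y$, with $b$ invisible when $a$ starts.} Then $a\in U_{k(b)}$ and $\theta\le t_{k(b)}$. So the pair costs at most $\om_b\min\{p_a,t_{k(b)}\}$.

\emph{A leftover $e$ and a job $u$ of a later stage.} If $e$ starts first, the pair costs $\om_up_e$. If $u$ starts first, the greedy choice gives $\om_ed_u\le\om_up_e$. This kind and the previous one together cost at most $\sum_{u\in J}\om_uV_{k(u)}$, whose expectation is at most $D$.

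\emph{A leftover $e$ and a job $u\in R_k$.} By the greedy choice, and because $\theta$ never decreases, the pair costs at most $\min\{\om_up_e,\om_ed_u\}$ in either order. By Claim~\ref{cl:anchor}, $d_u\le\min\{p_u,T_{m-1}(u)\}$ relative to $J\cap R_k$. So the cost is at most $\om_e$ times the measure of the set of $T$ for which $u$ and $m-1$ long jobs of $R_k$ preceding $u$ all have size greater than $T$ and stake at least $\om_eT/p_e$. Let $\mu_k$ be the function $\mu$ restricted to $R_k$. By a union bound and independence, these pairs cost in expectation at most
\[
\sum_k\ \sum_{e\in Q_k\setminus R_k}w_e\int_0^\infty\mu_k(\om_eT/p_e,\,T)^m\,dT .
\]
For $T\ge Lh_k$ we have $p_e\le T/L$ and $\om_eT/p_e=\rho_e(T)$. Since $\mu_k\le\eta$, the integrand is at most $\Gamma(\mu(\rho_e(T),T))$. By Lemma~\ref{lem:decay}, this range contributes at most $2\delta\Psi$ in total.

For $T<Lh$, where $h=h_k$, the integrand is at most $\min\{1,\ell(\om_eT/p_e,h)\}^m$, because all jobs of $R_k$ are larger than $h$. This bound is non-increasing in $T$, so its integral over $(0,Lh)$ is at most $L$ times its integral over $(0,h)$. Substituting $\lambda=\om_eT/p_e$, we see that stage $k$ contributes at most
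\[
Lh\sum_el_e(h)\int_0^{\rho_e(h)}\min\{1,\ell(\lambda,h)\}^m\,d\lambda\le L\psi(h).\qedhere
\]
\end{proof}

We divide the waiting cost of the optimal policy into two parts:
\[
X_1=\E\sum_{\text{segments}}\ \sum_{j\in J\cap Q_k}\om_j\min\{S^*_j,h_k\},\qquad
X_2=\E\sum_{\text{segments}}\ \sum_{j\in Y}\om_j(S^*_j-h_k)^+ .
\]
Here $k$ is the opening stage of the segment. By \eqref{eq:hind}, $X_1+X_2\le\opt-P$.

\begin{lemma}\label{lem:far}
$\displaystyle\E\sum_{\text{segments}}\Phi_{m-1}(Y)\le\frac{L}{L-1}X_2+L^2B+2\delta\Psi+48m\eta\,\opt$.
\end{lemma}

\begin{proof}
Fix a segment with $Y\neq\emptyset$. Put $h=h_k$, $Y^-=Y\setminus\{b^*\}$ and $Y'=\{j\in Y:p_j>Lh\}$. We split the integral $\varphi(Y)=\int g_m$ into three ranges.

\emph{The range $T<L^2h$.} A job counted in $g_m(T)$ has at least $m$ predecessors in $Y$. So it belongs to a later stage, or it is a long job of $R_k$ other than the first $m$. Jobs of the first kind have $t_{k(j)}\ge h$. By Lemma~\ref{lem:basic}(b), jobs of the second kind have total stake at most that of the long jobs with $S^*_j>h$. By \eqref{eq:stake}, this range contributes at most $L^2B$ in expectation over all segments.

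\emph{The range $T\ge p_{b^*}$.} Removing $b^*$ does not change $g_m(T)$. So this range contributes at most $\varphi(Y^-)\le4mH(Y^-)$, by \eqref{eq:layers} and Lemma~\ref{lem:phi}(b).

\emph{The range $L^2h\le T<p_{b^*}$.} The jobs $i_s(T)$ are the same for $Y$ and $Y'$. Hence the jobs of $Y'$ contribute at most $\varphi(Y')\le H(Y')+\Phi_m(Y)$, by Lemma~\ref{lem:phi}(a) and because $\Phi_m$ is monotone.

A job $j\notin Y'$ has $p_j\le T/L$. If it is counted in $g_m(T)$, there are $m$ long jobs of size greater than $T$ and stake at least $\rho_j(T)$. One of them is $b^*$, which lies in $U_r$ for the largest $r$ with $t_r\le T$. The existence of $m$ such jobs, one of them in $U_r$, is independent of the outcome of $j$. By Claim~\ref{cl:stages}(a) and a union bound, it has probability at most $\Gamma(\mu(\rho_j(T),T))$. By Lemma~\ref{lem:decay}, such jobs $j$ contribute at most $2\delta\Psi$ in expectation over all segments.

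Using \eqref{eq:layers} and Lemma~\ref{lem:phi}(c), we conclude that
\[
\E\sum\Phi_{m-1}(Y)\le\E\sum H(Y')+12m\,\E\sum H(Y^-)+L^2B+2\delta\Psi .
\]

To bound $H(Y')$, restrict the schedule of the optimal policy to $Y'$ and remove all idle time. The new start time of $j$ is at most $S^*_j$, and it is either $0$ or greater than $Lh$. So it is at most $\frac L{L-1}(S^*_j-h)^+$. Thus $\E\sum H(Y')\le\frac L{L-1}X_2$.

To bound $H(Y^-)$, fix for every set $J'$ a schedule attaining $H(J')$, with start times $x_j(J')$. Then $H(Y^-)\le\sum_{j\in Y^-}\om_jx_j(J')$ for $J'=J\setminus\{b^*\}$. Since $q_{b^*}\le\eta$, the outcome $J$ has at most $2q_{b^*}$ times the probability of the outcome $J'$.

Now fix $J'$ and $j\in J'$, and consider which jobs can play the role of $b^*$. Let $k'$ open the segment of $j$ under $J'$. By \eqref{eq:opens}, every stage that opens a segment under $J'\cup\{b^*\}$ also does so under $J'$. If $k'$ still opens a segment after $b^*$ is added, then $b^*\in R_{k'}$. If it does not, then $b^*\in U_{k'}$ and $p_{b^*}>t_{k'}$. By Claim~\ref{cl:stages}(a), these candidates have total probability at most $2\eta$. Summing over $J'$ and $j$ gives $\E\sum H(Y^-)\le4\eta\,\E H(J)\le4\eta\,\opt$.
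\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the outcomes of all jobs outside $Q_k$. The order in which the optimal policy starts $Q_k$ is then a list policy for the stage game. By Fact~\ref{fact:list}, $v_k$ is at most the conditional expectation of $\sum_{j\in Q_k}w_jf(S^*_j)$. The conditioning determines whether $k$ opens a segment. So by \eqref{eq:stake} and the upper bound on $f$,
\[
\sum_k\Pr[k\text{ opens a segment}]\,v_k\le X_1+3B .
\]
By Lemma~\ref{lem:stage}, the same sum with $\val_k$ in place of $v_k$ is at most $X_1/(1-\eta)+O(B)$.

Now insert the bound $7D$ and Lemmas~\ref{lem:phase1}--\ref{lem:far} into \eqref{eq:split}. Since $\eta,1/L\le\delta$, we obtain
\[
\E\sum_jw_jS_j\le(1+O(\delta))(X_1+X_2)+O(L^2)B+4\delta\Psi+48m\delta\,\opt .
\]
We have $X_1+X_2\le\opt-P$ for every shift. Averaging over $\sigma$ and applying Lemmas~\ref{lem:psi} and~\ref{lem:boundary} shows that the cost is at most $(1+C_m\delta)\opt$. Choose $\delta\le\eps/C_m$.

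There are $K$ shifts and polynomially many non-empty stages for each. Every stage policy is computed in polynomial time, and the greedy rule needs only comparisons of rational numbers.
\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Take an optimal schedule. For $r>0$, let $x_a(r)$ be the total size of the jobs on machine $a$ with $\om_j\ge rp_j$. Then $(\sum_ax_a(r))^2\le m\sum_ax_a(r)^2$. Note that $c_{ij}=p_ip_j\min\{\om_i/p_i,\om_j/p_j\}$. Integrating over $r$ therefore gives
\[
2\sum_{i<j}c_{ij}+\sum_j\om_jp_j\le m\Big(2H(Y)+\sum_j\om_jp_j\Big).
\]

(b) The jobs of size greater than $T$ that start by time $T$ are all running at time $T$, so there are at most $m$ of them. Job $j$ equals $i_s(T)$ for some $s>m$ exactly when $T<\min\{p_j,T_m(j)\}$. Now integrate over $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
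We bound three quantities and then reduce $\Psi$ to them.

\emph{Step 1.} Let $u(\lambda,T)=\min\{1,\mu(\lambda,T)\}$. We show that
\begin{equation}\label{eq:u}
\iint u^{m+1}\,d\lambda\,dT\le(4m+4)^{m+1}\opt .
\end{equation}
Consider the jobs with $\om_j\ge\lambda$ and $p_j>T$. Let $N(\lambda,T)$ be the number of long ones, and let $y(\lambda,T)$ be the sum of their $q_j^2$. Then $\iint y=P$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:hind}, $\iint\Pr[N>m]\le\E H(J)\le\opt-P$.

If one of these jobs has $q_j\ge u/(2m+2)$, then $y\ge(u/(4m+4))^{m+1}$. Otherwise we can form $m+1$ disjoint groups, each of total probability between $u/(2m+2)$ and $u/(m+1)$. Each group contains a long job with probability at least $u/(4m+4)$, so $\Pr[N>m]\ge(u/(4m+4))^{m+1}$. This proves \eqref{eq:u}.

\emph{Step 2.} Call $x\in[0,p_j)$ \emph{crowded for $j$} if the jobs $i<j$ with $p_i>x$ have total probability at least $2m$. The crowded values form an interval $[0,\bar p_j)$, possibly empty. For a crowded $x$, Chebyshev's inequality shows that at least $m$ of those jobs are long with probability at least $1/2$. So $\bar p_j\le2\,\E\min\{p_j,T_m(j)\}$, with $T_m(j)$ taken relative to $J$. By \eqref{eq:stake} and Lemma~\ref{lem:basic}(b),
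\begin{equation}\label{eq:pbar}
\sum_jw_j\bar p_j\le2\opt .
\end{equation}
Let $V(r)$ be the sum of $q_j\bar p_j$ over the jobs with $\om_j\ge r\bar p_j$. Apply Lemma~\ref{lem:basic}(a) to $J$ with sizes $\bar p_j$ and take expectations. This gives
\begin{equation}\label{eq:V}
\int_0^\infty V(r)^2\,dr=\sum_{i,j}q_iq_j\min\{\om_i\bar p_j,\om_j\bar p_i\}\le2m\,\E H(J)+m\sum_jw_j\bar p_j\le4m\,\opt .
\end{equation}

\emph{Step 3.} Write $T\ell(\lambda,T)=\sum_jq_j\int_0^{\min\{p_j,T\}}dx$, summed over the jobs of price at least $\lambda$. Each such job satisfies $\om_j\ge\lambda x/T$ for all $x\le\min\{p_j,T\}$. For fixed $x$, the jobs of size greater than $x$ for which $x$ is not crowded have total probability at most $2m+1$. The crowded values contribute $q_j\min\{\bar p_j,T\}$ for job $j$. Distinguishing $\bar p_j>T$ from $\bar p_j\le T$, we get $\ell\le\ell_1+\ell_2+\ell_3$ with
\[
\ell_1=(2m+1)\int_0^1u(\lambda s,Ts)\,ds,\qquad
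\ell_2=\sum_{j:\,\om_j\ge\lambda,\ \bar p_j>T}q_j,\qquad
\ell_3=\frac{V(\lambda/T)}{T}.
\]
Since $F(\ell)\le3^{m+1}\sum_iF(\ell_i)$, it suffices to treat each term separately.

For $\ell_1$, use $F(x)\le x^{m+1}$ and Minkowski's inequality in $L^{m+1}(d\lambda\,dT)$:
\[
\|\ell_1\|\le(2m+1)\,\|u\|\int_0^1s^{-2/(m+1)}\,ds\le3(2m+1)\|u\|.
\]
The integral converges because $m\ge2$, and \eqref{eq:u} bounds $\|u\|^{m+1}$. For $\ell_2$ we have $\iint F(\ell_2)\le\iint\ell_2=\sum_jw_j\bar p_j$, and \eqref{eq:pbar} applies. For $\ell_3$, substitute $\lambda=rT$:
\[
\iint F(\ell_3)=\int_0^\infty\!\!\int_0^\infty T\,F(V(r)/T)\,dT\,dr=\frac m{m-1}\int_0^\infty V(r)^2\,dr .
\]
Now \eqref{eq:V} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $s(\lambda,T)$ be the part of $\ell=\ell(\lambda,T)$ that comes from jobs with $p_j\le T/L$. We have $w_j=\int_0^{\rho_j(T)}l_j(T)\,d\lambda$, and $\Gamma(\mu(\lambda,T))$ is non-increasing in $\lambda$. So the left side of the lemma is at most $\iint s\,\Gamma(\ell)\,d\lambda\,dT$.

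For the jobs counted in $s$, passing from scale $T$ to $T/L$ multiplies the load by $L$ and divides the price by $L$. Hence $s\le\ell'/L$, where $\ell'=\ell(\lambda/L,T/L)$. Note that $\iint F(\ell')=L^2\Psi$. We distinguish three cases.
\begin{itemize}
\item If $\ell\ge\delta^3$, then $s\,\Gamma(\ell)\le\eta\,\ell\min\{1,\ell\}^{m-1}\le\delta F(\ell)$.
\item If $\ell<\delta^3$ and $s\le\delta\ell$, then $s\,\Gamma(\ell)\le\delta\ell^{m+1}=\delta F(\ell)$.
\item Otherwise $s<\delta^3$ and $s\,\Gamma(\ell)\le\delta^{-m}s^{m+1}$. If $\ell'\le1$, then $s^{m+1}\le L^{-3}F(\ell')$. If $\ell'>1$, then $s^{m+1}\le\delta^{3m}F(\ell')/L$. Since $L=\delta^{-(m+1)}$ and $m\ge2$, both bounds give $s\,\Gamma(\ell)\le\delta F(\ell')/L^2$.
\end{itemize}
Integrating yields $2\delta\Psi$.
\end{proof}

\section{Proofs from Section~\ref{sec:ptas}}\label{app:ptas}

We prove Lemma~\ref{lem:stage}. Scale time so that $h_k=1$, and write $W_k=w(Q_k)$. By Claim~\ref{cl:stages}, the small jobs have expected total size at most $1$, and the large jobs have total probability at most $\eta$. Let $\gamma\le1/2$ be the reciprocal of an integer, to be fixed at the end. The constants in $O(\cdot)$ are absolute.

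\smallskip\noindent\textbf{Rounding the sizes.}
Put $\beta_0=\gamma$ and $\beta_{i+1}=\gamma^2\beta_i^2$. For some $i<1/\gamma$, the jobs with size in $(\beta_{i+1},\beta_i]$ have expected total size at most $\gamma$. Let $\alpha=\beta_i$ and $\beta=\beta_{i+1}$. The \emph{rounded game} has the same weights, and changes the jobs as follows.
\begin{itemize}
\item A \emph{tiny} job, with $p_j\le\beta$, gets size $\beta$ and probability $q_jp_j/\beta$.
\item A \emph{gap} job, with $\beta<p_j\le\alpha$, gets size $0$.
\item Every other job is \emph{regular}. Its size is rounded up to a multiple of $\beta$.
\end{itemize}

\begin{claim}\label{cl:round}
A list policy for either game can be simulated in the other, with an increase of $O(\gamma)W_k$ in expected payment.
\end{claim}

\begin{proof}
Start the jobs in the order that the given policy requests. Report the true outcomes of regular jobs, and privately sampled outcomes for the others. We compare the two resulting list schedules through their sorted vectors of machine free times, in the maximum norm.

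Scheduling a job is a monotone map on such vectors, and it commutes with adding a constant to all coordinates. It is therefore non-expansive, and changing the processing time by $d$ changes the result by at most $|d|$. The same holds for \emph{pouring} a volume $v$, which raises the lowest coordinates to a common level so that their sum grows by $v$.

Scheduling a run of jobs of size at most $\beta$ and total size $v$ is within $\beta$ of pouring $v$. To see this, let $z$ be the lowest coordinate after the run. A machine that was free at time $x$ is then free at a time between $\max\{x,z\}$ and $\max\{x,z+\beta\}$. So the level reached by pouring lies in $[z,z+\beta]$.

Let $N$ be the number of long regular jobs. They cut the list into at most $N+1$ runs. Let $M$ be the largest absolute difference between the two games in the total processing time of tiny jobs, over all prefixes of the list. Then all start times differ by at most
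\[
(\text{total size of the long gap jobs})+(N+1)(3\beta+2M).
\]
The differences defining $M$ form a martingale of variance at most $2\beta$, so $\E M^2\le8\beta$ by Doob's inequality. Also $\E(N+1)^2=O(\alpha^{-2})$. By the Cauchy--Schwarz inequality, the expectation of the display is $\gamma+O(\sqrt\beta/\alpha)=O(\gamma)$. The claim follows because $f$ is $7$-Lipschitz.
\end{proof}

\smallskip\noindent\textbf{Ordering jobs of equal size.}
In the next claim, probabilities and stakes are those of the rounded game.

\begin{claim}\label{cl:order}
Let $\mathcal K$ be a set of jobs of equal size with probabilities at most $\xi<1$, listed by non-increasing stake. Consider a list policy with expected payment $v$. There is a list policy that starts $\mathcal K$ in the listed order, starts the other jobs as a simulation of the given policy does, and has expected payment at most $\big(v+4\sum_{j\in\mathcal K}q_jw_j\big)/(1-\xi)$.
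\end{claim}

\begin{proof}
Lay out the jobs of $\mathcal K$ on a line in the listed order, giving job $i$ an interval of length $y_i=-\ln(1-q_i)$. Place an independent \emph{mark} in each interval, at an offset with distribution function $(1-e^{-x})/q_i$. The probability that job $i$ is long and has its mark before offset $x$ is then $1-e^{-x}$.

We simulate the given policy, keeping a pointer that starts at the left end of the line. When the policy requests $j\in\mathcal K$, advance the pointer by up to $y_j$, and start each job whose mark it passes. As soon as one of these is long, report that $j$ is long and move the pointer to the end of that job's interval. If the pointer covers the full length $y_j$ without this happening, report that $j$ is not long. Beyond the end of the line, a private Poisson process of rate $1$ stands in for long jobs. Any jobs still unstarted when the simulation ends are appended in the listed order.

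Given the earlier reports and the position of the pointer, the distance to the next long job is exponential with rate $1$. So $j$ is reported long with probability $1-e^{-y_j}=q_j$, and the simulation has the correct distribution. Each request starts at most one long job, and does so only if it is reported long. By Fact~\ref{fact:list}, every job started in response to a request starts no later than the simulated time of that request. In particular, the jobs outside $\mathcal K$ pay no more than in the simulation.

Fix $t\in(0,1)$. Stop after the last request with simulated time at most $t$, and condition on the reports and the pointer. If the pointer is at offset $x$ in the interval of $i$, then $i$ is unstarted with probability
\[
\frac{e^{-x}-e^{-y_i}}{q_ie^{-x}}\le\frac{y_i-x}{q_i}.
\]
For the jobs entirely beyond the pointer, $1\le y_i/q_i$. So the expected unstarted weight in $\mathcal K$ is at most the integral of the stake over the part of the line beyond the pointer.

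Let $\mathcal K'$ consist of the jobs of $\mathcal K$ that have not been requested or were reported long. The part beyond the pointer has length at most $\sum_{j\in\mathcal K'}y_j$, and it carries the lowest stakes. The integral is therefore at most $\sum_{j\in\mathcal K'}\om_jy_j\le w(\mathcal K')/(1-\xi)$.

Hence the expected weight of the jobs of $\mathcal K$ that start after time $t$ is at most $1/(1-\xi)$ times the sum of the same quantity in the simulation and $\sum_{j\in\mathcal K}q_jw_j$. Integrate against $f'(t)\,dt$, which has total mass $4$ on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
In the rounded game, the gap jobs can be started first at no cost. Put $\xi=\gamma\beta$ and divide the other jobs into groups:
\begin{itemize}
\item the large jobs, in order of index;
\item for each of the at most $1/\beta$ sizes, the small jobs of that size with probability at most $\xi$, by non-increasing stake;
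\item each remaining small job by itself.
\end{itemize}
The tiny and regular small jobs have total probability at most $1/\beta$ in the rounded game. So there are at most $1/(\beta\xi)$ groups of the last kind.

By Claim~\ref{cl:round}, the rounded game has a policy with expected payment at most $v_k+O(\gamma)W_k$. Apply Claim~\ref{cl:order} to the groups of the second kind, one after another. Payments never exceed $4W_k$, so this adds $O(\xi/\beta)W_k=O(\gamma)W_k$. Then apply it to the large jobs, with $\eta$ in place of $\xi$. We obtain a policy that respects the order of every group and has expected payment at most
\[
\frac{v_k}{1-\eta}+5\sum_{j\in R_k}q_jw_j+O(\gamma)W_k .
\]

The best such policy is found by backward induction. A state consists of the number of started jobs in each group and the sorted vector of machine free times, capped at $1$. These times are multiples of $\beta$, and the number of groups is bounded in terms of $\gamma$. So there are polynomially many states, and their values are rationals of polynomial length.

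Finally, simulate this policy in the stage game by Claim~\ref{cl:round}, which keeps the order of the large jobs. Choose $\gamma$ so small that the terms $O(\gamma)W_k$ add up to at most $2^{-K}W_k$. In the original time unit this is $t_k\,w(Q_k)$.
\end{proof}

\end{document}
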